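\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\renewcommand*{\bar}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Fh}{\widehat{\mathbb{F}_q^{*}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Well-Poised Functions of Arbitrary Order over Finite Fields]{Well-Poised Hypergeometric Functions of Arbitrary Order over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

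\begin{abstract}
McCarthy gave finite field versions of Whipple's transformations of the well-poised ${}_4F_3(-1)$ and ${}_5F_4(1)$.
We extend them to every order and every argument, with no condition on the parameters or on the field. From ${}_6F_5$ onwards the result is a multiple sum.
We then prove that this change of form is unavoidable. In odd characteristic and for $n\geq2$, the general well-poised ${}_{n+1}F_n(x)$ is a linear combination of hypergeometric functions of lower order, with quotients of Gauss sums as coefficients, if and only if $x=(-1)^n$ and $n\leq4$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_Intro}
This paper determines how far Whipple's theory of well-poised series \cite{W} can be carried over a finite field.

Let $\Fh$ be the group of characters of $\F_q^*$, each extended by $0$ at $0$. We write $\eps$ for the trivial character, $\phi$ for the quadratic one when $q$ is odd, and $\bar\chi$ for $\chi^{-1}$. Put $\delta(\eps)=1$ and $\delta(\chi)=0$ for $\chi\neq\eps$. Fix an additive character $\theta\neq1$ and let $g(\chi)=\sum_t\chi(t)\theta(t)$. McCarthy's hypergeometric function of \emph{order} $n+1$ \cite[Definition 1.4]{Mc} is
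\begin{multline*}
{_{n+1}F_{n}} {\biggl( \begin{array}{cccc} A_0, & A_1, & \dotsc, & A_n \\ & B_1, & \dotsc, & B_n \end{array} \Big| \; x \biggr)}_{q}^{\star}\\
= \frac{1}{q-1} \sum_{\chi} \prod_{i=0}^{n} \frac{g(A_i \chi)}{g(A_i)} \prod_{j=1}^{n} \frac{g(\bar{B_j \chi})}{g(\bar{B_j})}\, g(\bar{\chi})\, \chi\bigl((-1)^{n+1}x\bigr).
\end{multline*}
We set $A=A_0$ and, for any $x\in\F_q^*$, call the function \emph{well-poised} if $B_j=A\bar{A_j}$ for all $j$.

At $x=(-1)^n$ the well-poised function has a closed form for $n=1,2$, as in the theorems of Kummer and Dixon \cite[Theorems 1.10, 1.11]{Mc}. The main results of \cite{Mc} treat $n=3$ and $n=4$. The first reads as follows.

\begin{theorem}[McCarthy {\cite[Theorem 1.5]{Mc}}]\label{thm_Mc}
If $A$ is a square, $A\neq\eps$, $B\neq\eps$, $B^2\neq A$ and $CD\neq A$, then
\begin{multline*}
{_{4}F_3} \biggl( \begin{array}{cccc} A, & B, & C, & D\\ & A\bar{B}, & A\bar{C}, & A\bar{D} \end{array} \Big| \; {-1} \biggr)_{q}^{\star}\\
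=\frac{g(\bar{A})\, g(\bar{A}CD)}{g(\bar{A}C)\, g(\bar{A}D)} \sum_{R^2=A}
{_{3}F_2} \biggl( \begin{array}{ccc} R\bar{B}, & C, & D\\ & R, & A\bar{B} \end{array} \Big| \; 1 \biggr)_{q}^{\star}.
\end{multline*}
\end{theorem}

\noindent The second \cite[Theorem 1.6]{Mc} expresses the well-poised ${}_5F_4(1)$, under seven conditions, through two ${}_4F_3(1)$'s and a well-poised ${}_2F_1(-1)$. McCarthy observes in \cite[Section 5]{Mc} that his method does not reach the general well-poised ${}_6F_5$.

Our first result covers all orders and needs no conditions. We clear denominators by writing
\begin{equation*}
W_n(x):=g(A)\prod_{i=1}^n g(A_i)g(\bar AA_i)\cdot
{_{n+1}F_{n}} {\biggl( \begin{array}{cccc} A, & A_1, & \dotsc, & A_n \\ & A\bar{A_1}, & \dotsc, & A\bar{A_n} \end{array} \Big| \; x \biggr)}_{q}^{\star},
\end{equation*}
and we let $W_{-1}(x)$ be $1$ if $x=1$ and $0$ otherwise. Define
\begin{align*}
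G(B,C,D)&:=g(\bar ABC)\,g(\bar ABD)\,g(\bar ACD),\\
K(B,C,D;\psi)&:=G(B,C,D)\,\frac{g(B\bar\psi)\,g(C\bar\psi)\,g(D\bar\psi)}{g(\bar ABCD\bar\psi)}\\
&\qquad+q^2(q-1)A(-1)\,\delta(\bar ABCD\bar\psi).
\end{align*}

\begin{defi}\label{def_chain}
Let $s=\lfloor n/2\rfloor$. If $n$ is even put $\Lambda_s(\psi)=\delta(A_n\bar\psi)$ and $\kappa_s=0$. If $n$ is odd put
\begin{align*}
\Lambda_s(\psi)&=\frac{g(\bar AA_{n-1}A_n)\,g(A_{n-1}\bar\psi)\,g(A_n\bar\psi)}{q-1},\\
\kappa_s&=q(q-1)A(-1)\,\delta(\bar AA_{n-1}A_n).
\end{align*}
For $j=s-1,\dotsc,0$ put
\begin{align*}
\Lambda_j(\psi)&=\frac1{q-1}\sum_{\rho\in\Fh}\Lambda_{j+1}(\rho)\,K(\rho,A_{2j},A_{2j+1};\psi),\\
\kappa_j&=qA(-1)\sum_{\rho\in\Fh}\Lambda_{j+1}(\rho)\,G(\rho,A_{2j},A_{2j+1}).
\end{align*}
\end{defi}

\begin{theorem}\label{thm_1}
For every prime power $q$, every $n\geq1$ and all $A_0,\dotsc,A_n\in\Fh$,
\begin{equation}\label{for_main}
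W_n\bigl((-1)^n\bigr)=(q-1)\sum_{R^2=A}R(-1)\,\Lambda_0(R)+\sum_{j=0}^s\kappa_j\,W_{2j-1}(-1).
\end{equation}
For every other $x\in\F_q^*$, with $z=(-1)^{n+1}x$,
\begin{equation*}
W_n(x)=A\Bigl(\frac{1+z}{z}\Bigr)\sum_{\psi\in\Fh}\Lambda_0(\psi)\,g(\bar A\psi^2)\,\psi\Bigl(\frac{z}{(1+z)^2}\Bigr)+\sum_{j=0}^s\kappa_j\,W_{2j-1}(z).
\end{equation*}
\end{theorem}

\noindent Here $\Lambda_0(R)$ is a sum over $\lfloor(n-1)/2\rfloor$ characters, and the functions $W_{2j-1}$ have lower order and are covered by the same theorem. For $n=3,4$ we recover McCarthy's theorems (see Section \ref{sec_Rel}). The next case is a double sum.

\begin{cor}\label{cor_6F5}
Let $q$ be odd and $(A_0,\dotsc,A_5)=(A,B,C,D,E,F)$, where $EF\neq A$ and $CDEF\neq A^2$. Then
\begin{multline*}
W_5(-1)=\frac{g(\bar AEF)}{(q-1)^2}\sum_{R^2=A}R(-1)\sum_{\rho,\psi}g(E\bar\rho)g(F\bar\rho)K(\rho,C,D;\psi)K(\psi,A,B;R)\\
+qA(-1)\,\frac{G(C,D,E)\,g(\bar ACF)\,g(\bar ADF)\,g(\bar AEF)}{g(\bar A^2CDEF)}\,W_1(-1).
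\end{multline*}
\end{cor}

One would prefer single hypergeometric functions on the right, as in Theorem \ref{thm_Mc}. Our second result shows that no method can produce them. To state it we describe a wide class of formulas.

Let $Q=q^\nu$. We lift characters of $\F_q^*$ to $\F_Q^*$ by the norm, and $\theta$ by the trace. Let $X=(X_0,\dotsc,X_n)$ be a tuple of variable characters of $\F_Q^*$. A \emph{monomial} is an expression $CX^b=CX_0^{b_0}\dotsm X_n^{b_n}$ with $C\in\Fh$ and $b\in\Z^{n+1}$. A \emph{term of order $0$} is a finite product
\[
X_0(t_0)\dotsm X_n(t_n)\prod_i g(Y_i)^{\pm1},
\]
where $t_j\in\F_q^*$ and the $Y_i$ are monomials. A \emph{term of order $k\geq1$} is a term of order $0$ times a function ${}_kF_{k-1}(\cdots|\,y)^\star_Q$, where $y\in\F_q^*$ and the parameters are arbitrary monomials.

\begin{defi}\label{def_red}
The well-poised ${}_{n+1}F_n(x)$ is \emph{reducible} if there are an integer $N\geq1$, finitely many terms $T_i$ of order at most $n$, and finitely many non-constant monomials $Z_j$, with the following property. For each $Q=q^\nu$ there are complex numbers $c_i(Q)$ such that the well-poised function over $\F_Q$ with upper parameters $X_0^N,\dotsc,X_n^N$ and argument $x$ equals $\sum_ic_i(Q)T_i(X)$ whenever no $Z_j$ is trivial.
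\end{defi}

\noindent The integer $N$ allows roots of the parameters, such as $R$ above, to appear.

\begin{theorem}\label{thm_2}
Let $q$ be odd, $n\geq2$ and $x\in\F_q^*$. The well-poised ${}_{n+1}F_n(x)$ is reducible if and only if $x=(-1)^n$ and $n\leq4$.
\end{theorem}

\noindent So for $n\geq2$ the reducible cases are exactly Dixon's ${}_3F_2(1)$ and Whipple's ${}_4F_3(-1)$ and ${}_5F_4(1)$.

Section \ref{sec_Rel} compares these results with the literature. Section \ref{sec_Prelim} collects what we need about Gauss sums and $\ell$-adic cohomology. The proofs are in Section \ref{sec_Proofs}, and Section \ref{sec_cr} lists some questions that remain.

\section{Relationships with Earlier Work}\label{sec_Rel}
We first explain how the conditions in \cite{Mc} arise. By \eqref{for_conj} below,
\begin{multline}\label{for_Ksimple}
K(B,C,D;\psi)\\=\frac{ABCD\psi(-1)}{q}\,G(B,C,D)\,g(B\bar\psi)g(C\bar\psi)g(D\bar\psi)g(A\,\bar{BCD}\,\psi),
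\end{multline}
unless $\psi=\bar ABCD$ and one of $BC$, $BD$, $CD$ equals $A$. If $R^2=A$, then \eqref{for_Ksimple} applies to $K(\rho,A,B;R)$ for every $\rho$ as soon as $A\neq\eps$, $B\neq\eps$ and $B^2\neq A$. For $n=3$ the sum $\Lambda_0(R)$ is then a multiple of the ${}_3F_2$ in Theorem \ref{thm_Mc}, and $CD\neq A$ says that $\kappa_1=0$. For $n=4$ the further conditions $CD,CE,DE\neq A$ let us apply \eqref{for_Ksimple} to $K(E,C,D;\rho)$. This produces the ${}_4F_3$'s of \cite[Theorem 1.6]{Mc}, and the ${}_2F_1$ there is $\kappa_1W_1(-1)$.

The classical model for Theorem \ref{thm_1} is Andrews' multiple series transformation \cite{An}. We start, as Whipple and McCarthy do, by reading Gauss' theorem backwards. McCarthy's recursion \cite[Theorem 1.7]{Mc} removes one parameter for each new summation. Proposition \ref{prop_triple} removes two, and is exact in all degenerate cases.

Otsubo \cite{O} later proved further summation and transformation formulas of low order. Li, Long and Tu \cite{LLT} decomposed the Galois representations attached to a self-dual two-parameter family of well-poised ${}_6F_5(1)$'s, guided by Whipple's ${}_7F_6$ formula. The idea of splitting a well-poised sum by an involution is used there and in \cite{AGLT}. Gauss sums over $\F_{q^2}$ appear alongside Barnes-type identities in \cite{HP, LS}.

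The setting for Theorem \ref{thm_2} is the theory of Mellin transforms of perverse sheaves, due to Gabber and Loeser \cite{GL}, Katz \cite{KaCE}, and Forey, Fres\'an and Kowalski \cite{FFK}. Rojas-Le\'on \cite{RL} used it to prove independence results for Gauss sums. Two of our tools come from Katz: detecting irreducibility by a mean square \cite{KaMMP}, and extracting information from the characters at which weights drop \cite[Chapter 16]{KaCE}.

\section{Preliminaries}\label{sec_Prelim}
\subsection{Gauss sums}
We use the standard identity
\begin{equation}\label{for_conj}
g(\chi)g(\bar\chi)=\chi(-1)\bigl(q-(q-1)\delta(\chi)\bigr)
\end{equation}
and the following evaluation, in the form given in \cite[Theorem 2.2]{Mc}.

\begin{theorem}[Helversen-Pasotto \cite{HP}]\label{thm_HP}
For $B_1,B_2,C_1,C_2\in\Fh$,
\begin{multline*}
\frac1{q-1}\sum_{\psi}g(B_1\psi)g(B_2\psi)g(C_1\bar\psi)g(C_2\bar\psi)\\
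=\frac{\prod_{i,j}g(B_iC_j)}{g(B_1B_2C_1C_2)}+q(q-1)B_1B_2(-1)\,\delta(B_1B_2C_1C_2).
\end{multline*}
\end{theorem}

The rest of this section is needed only for Theorem \ref{thm_2}, so we take $q$ odd. We fix a prime $\ell\nmid q$ and identify $\bar{\Q}_\ell$ with $\mathbb C$. Over $\F_Q$, a number has \emph{weight} $w$ if its absolute value is $Q^{w/2}$.

\subsection{Katz's sums}
For characters $B_1,\dotsc,B_k,C_1,\dotsc,C_k$ of $\F_Q^*$ and $y\in\F_Q^*$, let $U\subset\Gm^{2k}$ be the variety $u_1\dotsm u_k=y\,v_1\dotsm v_k$ and put
\begin{align*}
H(B;C\,|\,y)&:=\sum_{(u,v)\in U(\F_Q)}\ \prod_{i=1}^k\theta(u_i-v_i)B_i(u_i)\bar{C_i}(v_i)\\
&\phantom{:}=\frac1{Q-1}\sum_\chi\bar\chi(y)\prod_{i=1}^kg(B_i\chi)\,\overline{g(C_i\chi)}.
\end{align*}
A function ${}_kF_{k-1}(\cdots|\,1/y)^\star$ is such a sum, up to sign, divided by a product of Gauss sums \cite[Proposition 2.6]{Mc}. If $B_k=C_k$, and $B',C'$ denote the remaining parameters, then \eqref{for_conj} gives
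\begin{equation}\label{for_cancel}
H(B;C\,|\,y)=Q\,H(B';C'\,|\,y)-B_k(y)\prod_{i<k}g(B_i\bar{B_k})\,\overline{g(C_i\bar{B_k})}.
\end{equation}

\begin{prop}\label{prop_Katz}
Let $k\geq1$ and $B_i\neq C_j$ for all $i,j$. The compactly supported cohomology of $U$ attached to $H(B;C\,|\,y)$ lies in degree $2k-1$. Its Frobenius eigenvalues, whose sum is $-H$, are as follows.
\begin{enumerate}
\item If $y\neq1$, there are $k$, all of weight $2k-1$.
\item If $y=1$ and $\prod B_i\neq\prod C_i$, there are $k-1$, all of weight $2k-1$.
\item If $y=1$ and $\prod B_i=\prod C_i$, there are $k-2$ of weight $2k-1$ and one of weight $2k-2$. The last is $\alpha_k^\nu$, where $\alpha_k$ depends only on $k$ and $q$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 8.4.2]{Ka}, the cohomology lies in degree $2k-1$ and is the stalk at $y$ of a middle extension sheaf on $\Gm$. Away from $1$ this sheaf is lisse of rank $k$ and pure of weight $2k-1$. Its monodromy at $1$ is a tame pseudoreflection, which is unipotent exactly when $\prod B_i=\prod C_i$. Together with \cite[1.8.4]{De}, this gives everything except the last sentence.

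In case (3) the rank one sheaf $\cL$ defined by $\prod B_i(u_i)\bar{C_i}(v_i)$ descends to the quotient $U_0$ of $U$ by scalars. It is non-trivial on this torus, so it has no cohomology there. Integrating over the scalars therefore identifies our group with $H^{2k-3}_c(Z,\cL)(-1)$, where $Z\subset U_0$ is the hypersurface $\sum u_i=\sum v_i$.

The only singular point of $Z$ is $o=(1,\dotsc,1)$. Its tangent cone is given by the form $\sum\xi_i^2-\sum\eta_i^2$ on $\{\sum\xi_i=\sum\eta_i\}$ modulo the diagonal. This form is non-degenerate, so $o$ is an ordinary double point. As $\dim Z=2k-3$ is odd, there is an exact sequence of perverse sheaves
\[
0\to P\to\bar{\Q}_\ell[2k-3]\to\mathrm{IC}_Z\to0,
\]
with $P$ a one-dimensional skyscraper at $o$ of weight $2k-4$. Since $Z$ is affine, $H_c^{-1}(Z,\mathrm{IC}_Z\otimes\cL)=0$. Hence
\begin{equation}\label{for_node}
P\otimes\cL_o(-1)\hookrightarrow H^{2k-3}_c(Z,\cL)(-1).
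\end{equation}
Frobenius acts trivially on $\cL_o$, and $P$ does not depend on the characters.
\end{proof}

\subsection{Families}
Let $T=\Gm^m$ over $\F_q$. We identify a character $X=(X_1,\dotsc,X_m)$ of $T(\F_Q)$ with its lifts to larger fields, and write $\cL_X$ for its Kummer sheaf. We replace $q$ by a power whenever convenient, so that the finitely many objects under discussion are defined over $\F_q$ and their simple factors are geometrically simple.

A \emph{wall} is a set $\{X:X^b=C\}$ with $b\in\Z^m$ primitive. Its \emph{direction} is the line $\Q b$. For any $b\neq0$ the set $\{X^b=C\}$ is a non-empty finite union of walls. A statement holds \emph{generically} if it holds outside finitely many walls. A wall is a translate of the character group of an $(m-1)$-dimensional quotient torus, so the same language applies on it. No wall is covered by finitely many other walls.

Let $M$ be an element of the Grothendieck group of mixed $\bar{\Q}_\ell$-complexes on $T$, with trace function $\tr_M$. We call
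\[
\widehat M(X)=\sum_{t\in T(\F_Q)}\tr_M(t)X(t)
\]
a \emph{family}. Families are closed under sums, under products (by convolution) and under restriction to walls (by direct image). We have $\widehat M(X)=\sum n_\alpha\alpha$, where the $\alpha$ are the Frobenius eigenvalues on $H^*_c(T,M\otimes\cL_X)$, counted with signs. They are determined by the values of $\widehat M$ at the lifts of $X$.

The \emph{rank} $\sum n_\alpha$ is the Euler characteristic of $M$, and does not depend on $X$ \cite{Il}. We also put
\[
\sg(\widehat M,X):=\sum n_\alpha(-1)^{\mathrm{weight}(\alpha)}.
\]
Both quantities are additive and multiplicative in the family. The \emph{constituents} of $\widehat M$ are the geometric isomorphism classes of simple perverse sheaves of positive rank which occur in $M$ with non-zero total multiplicity.

We use three known results.
\begin{itemize}
\item[(A)] If $M$ is perverse, then generically $H_c^*(T,M\otimes\cL_X)=H^*(T,M\otimes\cL_X)$ \cite[Theorem 2.9]{FFK}. By the theorems of Artin and Deligne, this group then lies in degree $0$, and is pure of weight $w$ if $M$ is.
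\item[(B)] A simple perverse sheaf of rank $0$ has the form $\cL_Y\otimes\pi^*M'[1]$, where $\pi$ is the quotient of $T$ by a one-dimensional subtorus \cite[Th\'eor\`eme 5.1.1]{GL}.
\item[(C)] Take finitely many geometrically simple, geometrically non-isomorphic perverse sheaves, pure of weight $0$. The Gram matrix of their trace functions on $T(\F_Q)$ tends to the identity as $\nu\to\infty$ \cite[Section 1.7]{KaMMP}.
\end{itemize}

Definition \ref{def_red} concerns only generic characters. The next lemma lets us draw conclusions at special ones.

\begin{lemma}\label{lem_gen}
\textup{(a)} Let $M_1,\dotsc,M_h$ be geometrically simple, geometrically non-isomorphic pure perverse sheaves of positive rank, and let $\mathcal Z$ be a finite union of walls. For large $\nu$ the $\widehat M_i$ are linearly independent outside $\mathcal Z$.

\textup{(b)} If two families agree generically, then they have the same constituents, they have the same value of $\sg$ at every $X$, and their restrictions to any wall have the same constituents.
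\end{lemma}

\begin{proof}
(a) By inclusion and exclusion, $1_{\mathcal Z}$ is a fixed linear combination of indicator functions of sets $\mathcal Y=\{X: X\bar Y\text{ is trivial on }T_0\}$, with $T_0$ a subtorus of positive dimension. If $\pi:T\to T/T_0$ is the quotient map, then $|T_0(\F_Q)|\,1_{\mathcal Y}\widehat M_i$ is the transform of $\cL_{\bar Y}\otimes\pi^*R\pi_!(M_i\otimes\cL_Y)$. All simple factors of this complex have rank $0$. So a relation $\sum c_i\widehat M_i=0$ outside $\mathcal Z$ expresses $\sum c_i\tr_{M_i}$ through the trace functions of a fixed finite set of simple objects of rank $0$. By (C), all $c_i$ vanish if $\nu$ is large.

(b) Write the difference of the two families as $\sum_i(\sum_jn_{ij}\alpha_{ij}^\nu)\widehat M_i$, with the $M_i$ as in (a), plus an integer combination of transforms of simple objects of rank $0$. The latter vanish generically. By (a), each $\sum_jn_{ij}\alpha_{ij}^\nu$ is zero for large $\nu$, and hence identically. So only objects of rank $0$ remain.

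By (B), the transform of such an object vanishes outside one wall, and on that wall it is $Q-1$ times a family. Its $\sg$ is therefore zero everywhere. Its restriction to any wall is either generically zero or $Q-1$ times a family, and so has no constituents.
\end{proof}

Call a complex, or its family, \emph{concentrated} if generically its twisted cohomology $H_c^*$ lies in degree $0$. This property passes to products of families and to direct summands. By (A), the simple factors of positive rank of such a complex all lie in perverse degree $0$. Those of weight $w$ account generically for exactly the eigenvalues of weight $w$.

\begin{lemma}\label{lem_ms}
Let $M$ be concentrated, with generic eigenvalues of weight at most $w$. Suppose that the mean of $|\widehat M|^2$ over the characters of $T(\F_Q)$ is at most $(\mu+o(1))Q^w$. Then $M$ has at most $\mu$ constituents of weight $w$, counted with multiplicity.
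\end{lemma}

\begin{proof}
Write $Q^{-w/2}\tr_M=\sum c_j(\nu)\tr_{M_j}$ with the $M_j$ as in (C). By Plancherel's formula, $\sum|c_j(\nu)|^2\leq\mu+o(1)$. If $M_j$ has positive rank and occurs $n_j$ times in weight $w$, then $c_j(\nu)$ is, up to $o(1)$, the sum of the $\nu$th powers of $n_j$ numbers of modulus $1$. Letting all these powers tend to $1$ along a subsequence gives $\sum n_j^2\leq\mu$.
\end{proof}

Two kinds of concentrated family will occur. A \emph{Gauss product} is a family $L=X(t)\prod_i(-g(Y_i))$, where $t\in T(\F_q)$ and the $Y_i$ are monomials. At every $X$ it has a single eigenvalue, whose weight is at most the generic one. In particular $\sg(L,X)=\pm1$.

A \emph{hypergeometric family} of order $k$ is $H=H(B;C\,|\,y)$, with $y\in\F_q^*$ and monomials $B_i=B_i^0X^{b_i}$, $C_j=C_j^0X^{c_j}$. It is \emph{reduced} if no $B_i$ is the same monomial as a $C_j$, and then $-H$ is concentrated for $k\geq1$. It is \emph{balanced} if $y=1$ and $\prod B_i=\prod C_i$ as monomials.

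The \emph{exceptional walls} of a reduced $H$ are those on which some $B_i=C_j$ and, if $y=1$ and $H$ is not balanced, those on which $\prod B_i=\prod C_i$. Put $H^\circ=-H-\alpha_k^\nu$ if $H$ is balanced, and $H^\circ=-H$ otherwise. By Proposition \ref{prop_Katz}, outside the exceptional walls $H^\circ$ has $r_H$ eigenvalues, all of weight $2k-1$, where
\begin{equation}\label{for_rH}
r_H=\begin{cases}k&\text{if }y\neq1,\\ k-1&\text{if $y=1$ and $H$ is not balanced},\\ k-2&\text{if $H$ is balanced.}\end{cases}
\end{equation}

\section{Proofs}\label{sec_Proofs}
\subsection{The transformation}
Fix $\chi\in\Fh$ and put $\gamma(B)=g(B\chi)g(\bar AB\bar\chi)$. By definition,
\begin{equation}\label{for_W}
W_n(x)=\frac1{q-1}\sum_\chi\chi\bigl((-1)^{n+1}x\bigr)\prod_{i=0}^n\gamma(A_i)\qquad(n\geq-1).
\end{equation}

\begin{prop}\label{prop_triple}
For all $B,C,D\in\Fh$,
\begin{multline}\label{for_pair}
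\gamma(B)\gamma(C)=\frac{g(\bar ABC)}{q-1}\sum_\rho g(B\bar\rho)g(C\bar\rho)\gamma(\rho)\\+q(q-1)A(-1)\delta(\bar ABC)
\end{multline}
and
\begin{equation}\label{for_triple}
\gamma(B)\gamma(C)\gamma(D)=\frac1{q-1}\sum_\psi K(B,C,D;\psi)\gamma(\psi)+qA(-1)G(B,C,D).
\end{equation}
\end{prop}

\begin{proof}
For \eqref{for_pair}, apply Theorem \ref{thm_HP} to $(\chi,\bar{A\chi},B,C)$, multiply by $g(\bar ABC)$ and use $g(\eps)=-1$.

Now multiply \eqref{for_pair} by $\gamma(D)$ and expand $\gamma(\rho)\gamma(D)$ by \eqref{for_pair}. The new $\delta$-term is supported at $\rho=A\bar D$, and we obtain
\begin{multline*}
\gamma(B)\gamma(C)\gamma(D)=qA(-1)G(B,C,D)+q(q-1)A(-1)\delta(\bar ABC)\gamma(D)\\
+\frac{g(\bar ABC)}{(q-1)^2}\sum_\psi g(D\bar\psi)\gamma(\psi)\sum_\rho g(\bar AD\rho)g(\bar\psi\rho)g(B\bar\rho)g(C\bar\rho).
\end{multline*}
Evaluate the sum over $\rho$ by Theorem \ref{thm_HP}. Its main term gives the first part of $K$. By \eqref{for_conj}, its $\delta$-term contributes
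\begin{multline*}
q\,BC(-1)\,g(\bar ABC)\,g(A\,\bar{BC})\,\gamma(\bar ABCD)\\
=q^2A(-1)\gamma(\bar ABCD)-q(q-1)A(-1)\delta(\bar ABC)\gamma(D).
\end{multline*}
The multiples of $\delta(\bar ABC)$ cancel, and what is left is the second part of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1} and Corollary \ref{cor_6F5}]
We claim that for $0\leq j\leq s$,
\[
\prod_{i=0}^n\gamma(A_i)=\sum_\psi\Lambda_j(\psi)\gamma(\psi)\prod_{i<2j}\gamma(A_i)+\sum_{l=j}^s\kappa_l\prod_{i<2l}\gamma(A_i).
\]
For $j=s$ this is trivial if $n$ is even, and follows from \eqref{for_pair} if $n$ is odd. We pass from $j+1$ to $j$ by applying \eqref{for_triple} to $\gamma(\psi)\gamma(A_{2j})\gamma(A_{2j+1})$.

Take $j=0$, multiply by $\chi(z)/(q-1)$ with $z=(-1)^{n+1}x$, and sum over $\chi$. In view of \eqref{for_W}, it remains to compute
\[
\frac1{q-1}\sum_\chi\chi(z)\gamma(\psi)=\bar A\psi(z)\sum_{u\in\F_q^*}\bar A\psi^2(u)\,\theta\bigl((1+z)u\bigr).
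\]
This equals $(q-1)\psi(-1)\delta(\bar A\psi^2)$ if $z=-1$, and $\bar A\psi(z)\,A\bar\psi^2(1+z)\,g(\bar A\psi^2)$ otherwise. The theorem follows.

In the corollary $\kappa_2=0$ and $W_{-1}(-1)=0$, and $\kappa_1$ is evaluated by Theorem \ref{thm_HP}.
\end{proof}

\subsection{Families with more variables than their order}
From now on $q$ is odd. The plan for Theorem \ref{thm_2} is as follows. At $x=\pm1$ the well-poised family splits into two simple halves. A family of lower order in as many variables does not split. A reduction would therefore identify one half with a single hypergeometric family, and we exclude this by comparing the walls on which their weights drop.

\begin{prop}\label{prop_irr}
Let $H$ be a reduced hypergeometric family of order $k<m$ with $r_H\geq1$, and suppose that the vectors $b_i-c_j$ span $\Q^m$. Let $L$ be a Gauss product. Then $H^\circ L$ agrees generically with the transform of one simple perverse sheaf, of rank $r_H$.
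\end{prop}

\begin{proof}
By Lemma \ref{lem_ms}, applied to $-HL$, it suffices to show that the mean of $|H|^2$ is at most $Q^{2k-1}+O(Q^{2k-2})$.

The variable $X$ enters $H$ through the homomorphism $\pi:\Gm^{2k}\to T$, $\pi(u,v)=\prod u_i^{b_i}v_i^{-c_i}$. Averaging over $X$ leaves the pairs of points $p$, $hp$ of $U$ with $h$ in
\[
\Gamma=\{h\in\Gm^{2k}:\ \pi(h)=1,\ h_1\dotsm h_k=h_{k+1}\dotsm h_{2k}\}.
\]
So the mean is at most $\sum_{h\in\Gamma(\F_Q)}|I(h)|$, where
\begin{align*}
I(h)&=\sum_{p\in U(\F_Q)}\theta\Bigl(\sum_i\pm(1-h_i)p_i\Bigr)\\
&=\frac1{Q-1}\sum_\chi\bar\chi(y)\prod_{i=1}^{2k}\ \sum_{p_i\neq0}\chi^{\pm1}(p_i)\,\theta\bigl(\pm(1-h_i)p_i\bigr),
\end{align*}
the sign being $+$ for $i\leq k$ and $-$ for $i>k$.

The vectors $(b_i,1)$ and $(c_j,1)$ span $\Q^{m+1}$, so $\dim\Gamma=2k-m-1\leq k-2$. The characters $\chi\neq\eps$ contribute at most $Q^k$ to each $|I(h)|$, and hence $O(Q^{2k-2})$ in all.

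The trivial character contributes $(Q-1)^{2k-1-|J|}$, where $J=\{i:h_i\neq1\}$. By the last equation defining $\Gamma$, a given non-empty $J$ arises from at most $(Q-1)^{|J|-1}$ elements $h$. These again give $O(Q^{2k-2})$. Finally, $h=1$ gives $(Q-1)^{2k-1}$.
\end{proof}

\subsection{The two halves of the well-poised family}
Put $m=n+1$ and $z=(-1)^mx$. For characters $a=(a_1,\dotsc,a_m)$ of $\F_Q^*$ let
\begin{align}
S(a\,|\,z)&:=\frac1{Q-1}\sum_\chi\chi(z)\prod_{i=1}^mg(a_i\chi)g(a_i\bar\chi)\notag\\
&\phantom{:}=\sum_{\prod v_i=z\prod u_i}\ \prod_{i=1}^ma_i(u_iv_i)\,\theta(u_i+v_i).\label{for_S}
\end{align}
Replacing $\chi$ by $\chi\bar{a_m}$ in \eqref{for_W} shows that $S(a\,|\,z)=W_n(x)$ for $A=a_m^2$ and $A_i=a_ma_i$. Also $S(a\,|\,z)=\prod a_i(-1)\cdot H(a;\bar a\,|\,1/x)$. We fix $N\geq1$ and regard $S$ as a family by setting $a_i=X_i^N$.

Let $e_1,\dotsc,e_m$ be the standard basis of $\Q^m$, let $\mathbf 1=\sum e_i$, and put
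\[
\Delta_0=\{\Q(e_i+e_j):1\leq i\leq j\leq m\},\qquad
\Delta=\begin{cases}\Delta_0\cup\{\Q\mathbf 1\}&\text{if }x=1,\\ \Delta_0&\text{otherwise.}\end{cases}
\]
Then $\Delta$ is the set of directions of the exceptional walls of $S$.

\begin{lemma}\label{lem_S}
For $m\geq3$ the mean of $|S|^2$ is at most $(2+o(1))Q^{2m-1}$, and at most $(1+o(1))Q^{2m-1}$ if $x\neq\pm1$. For $m\geq5$ the first bound also holds for the mean over any fixed wall.
\end{lemma}

\begin{proof}
For a character $\lambda$ put $f_{\chi,\psi}(\lambda)=Q^{-2}g(\lambda\chi)g(\lambda\bar\chi)\,\overline{g(\lambda\psi)g(\lambda\bar\psi)}$. Then
\[
|S|^2=\frac{Q^{2m}}{(Q-1)^2}\sum_{\chi,\psi}\chi\bar\psi(z)\prod_{i=1}^mf_{\chi,\psi}(a_i).
\]
Let $c=0$ for the full mean and $c=1$ for the mean over a wall. Then $a$ is uniformly distributed on a coset of a subgroup of index $O(Q^c)$.

Suppose $\psi\neq\chi^{\pm1}$. The Fourier coefficients of $f_{\chi,\psi}$ are $Q^{-2}H(\chi,\bar\chi;\psi,\bar\psi\,|\,t)$, and have modulus at most $2Q^{-1/2}$ by Proposition \ref{prop_Katz}. By Poisson summation, the mean of $\prod f_{\chi,\psi}(a_i)$ is $O(Q^{c-m/2})$. These pairs contribute $O(Q^{2m+c-m/2})$, which is $o(Q^{2m-1})$ for $m>2c+2$.

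There are at most $2(Q-1)$ pairs with $\psi=\chi^{\pm1}$, and for them $0\leq f_{\chi,\psi}\leq1$. This gives the bounds with constant $2$. If $c=0$, the mean of the product is $1+O(1/Q)$ for these pairs. Those with $\psi=\bar\chi$ then add up to $\sum_\chi\chi(z^2)+O(1)$, which is $O(1)$ when $z^2\neq1$.
\end{proof}

\begin{prop}\label{prop_V}
Let $x=\pm1$ and $m\geq3$. Put $r=\lfloor m/2\rfloor$ if $x=1$ and $r=\lceil m/2\rceil$ if $x=-1$. Then $-S$ has a direct summand $V$ with the following properties.
\begin{enumerate}
\item $V$ agrees generically with the transform of one simple perverse sheaf, of rank $r$.
\item Outside the exceptional walls of $S$ we have $\sg(V,X)=-r$.
\item Each line in $\Delta$ is the direction of a wall on which $\sg(V,X)=-(r-2)$ generically.
\item If $m\geq5$, the restriction of $V$ to any wall whose direction is not in $\Delta$ has a constituent of rank $r$.
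\end{enumerate}
\end{prop}

\begin{proof}
As $z=\pm1$, the involution $\iota:(u,v)\mapsto(v,u)$ acts on the variety in \eqref{for_S}. It preserves each $u_iv_i$ and $u_i+v_i$. The complex underlying $-S$ therefore splits into two eigenspaces, whose families are $V_\pm=-\frac12(S\pm S')$. Here $S'$ is the corresponding sum over the points fixed by Frobenius composed with $\iota$, namely those with $u_i\in\F_{Q^2}^*$ and $v_i=u_i^Q$.

Choose $\zeta_z\in\F_{Q^2}$ with $\zeta_z^{Q-1}=z$. Let $g_2$ be the Gauss sum over $\F_{Q^2}$ and $\Nm$ the norm to $\F_Q$. Then
\[
S'(a\,|\,z)=\frac1{Q+1}\sum_\xi\bar\xi(\zeta_z)\prod_{i=1}^mg_2\bigl(\xi\cdot(a_i\circ\Nm)\bigr),
\]
where $\xi$ runs over the characters of $\F_{Q^2}^*/\F_Q^*$. We need two specializations.

First let $a=(a',\lambda,\bar\lambda)$ with $\lambda^2\neq\eps$. By \eqref{for_conj},
\[
S(a\,|\,z)=Q^2S(a'\,|\,z)-2Q\lambda(z)\prod_{i\leq m-2}g(a_i\lambda)g(a_i\bar\lambda).
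\]
The character $\xi\cdot(\bar\lambda\circ\Nm)$ is conjugate over $\F_Q$ to the inverse of $\xi\cdot(\lambda\circ\Nm)$, which is even and non-trivial. So $S'(a\,|\,z)=Q^2S'(a'\,|\,z)$, and
\begin{equation}\label{for_V1}
V_\pm(a\,|\,z)=Q^2V_\pm(a'\,|\,z)+Q\lambda(z)\prod_{i\leq m-2}g(a_i\lambda)g(a_i\bar\lambda).
\end{equation}

Next let $a=(a',\eta)$ with $\eta\in\{\eps,\phi\}$. Put $\sigma=1$ if $\eta=\eps$ and $\sigma=-1$ if $\eta=\phi$, so that $\eta(\Nm\zeta_{-1})=\sigma\eta(-1)$. Write $\Pi=\prod_{i<m}g(a_i\eta)^2$. Summing over the cosets of $\F_Q^*$ gives $g_2(\xi)=Q\xi(\zeta_{-1})-(Q+1)\delta(\xi)$. With \eqref{for_conj} and the Hasse--Davenport relation $g_2(\lambda\circ\Nm)=-g(\lambda)^2$, we find
\begin{align*}
S(a\,|\,z)&=Q\eta(-1)S(a'\,|\,{-z})-\eta(z)\Pi,\\
S'(a\,|\,z)&=Q\sigma\eta(-1)S'(a'\,|\,{-z})-(-1)^{m-1}\eta(\Nm\zeta_z)\Pi.
\end{align*}
Put $\tau=(-1)^{m-1}$ if $z=1$ and $\tau=(-1)^{m-1}\sigma$ if $z=-1$. Then
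\begin{equation}\label{for_V2}
V_\pm(a\,|\,z)=Q\eta(-1)V_{\pm\sigma}(a'\,|\,{-z})+\tfrac12(1\pm\tau)\,\eta(z)\Pi.
\end{equation}

For $m=0$ we have $V_-=0$, while $V_+$ is $-1$ if $z=1$ and $0$ if $z=-1$. Induction using \eqref{for_V2} with $\eta=\eps$ shows that $V_-$ has rank $\lfloor m/2\rfloor$. It also shows that $V_+$ has rank $\lceil m/2\rceil-1$ if $x=1$ and $\lceil m/2\rceil$ if $x=-1$. We take $V=V_-$ if $x=1$ and $V=V_+$ if $x=-1$. Then (2) follows from Proposition \ref{prop_Katz}.

Both $V_+$ and $V_-$ have positive rank, and by Lemmas \ref{lem_ms} and \ref{lem_S} they have at most two constituents between them. This proves (1). On a wall whose direction is not in $\Delta$, the family $-S$ is still concentrated and generically of weight $2m-1$. So the same argument proves (4).

For (3) we find, in each direction, a wall on which $V$ generically has one eigenvalue of weight $2m-2$ and $r-1$ of weight $2m-1$. For $\Q(e_i+e_j)$ with $i\neq j$ this follows from \eqref{for_V1} and the symmetry in the $a_i$. For $\Q e_i$ it follows from \eqref{for_V2}, provided that $\tau=-x$. This is automatic if $z=1$, and holds for one choice of $\eta$ if $z=-1$.

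Finally let $x=1$ and $a_1\dotsm a_m=\eta\in\{\eps,\phi\}$. Generically we are in case (3) of Proposition \ref{prop_Katz}, and the eigenvalue of weight $2m-2$ belongs to the line \eqref{for_node}. In the coordinates of \eqref{for_S}, the double point $o$ is the class of $u_i=1$, $v_i=-1$, and $\iota$ fixes it. On $P$ the involution acts by a sign which does not depend on $\eta$. On $\cL_o$, Frobenius acts by $\eta(-1)$. Its composite with $\iota$ acts by $\eta(\Nm\zeta_{-1})=\sigma\eta(-1)$, as we see from the representative $u_i=\zeta_{-1}$, $v_i=-\zeta_{-1}$. Hence $\iota$ acts on $\cL_o$ by $\sigma$, and the line \eqref{for_node} lies in $V$ for one of the two choices of $\eta$.
\end{proof}

\subsection{Comparison of walls}
Given $b_1,\dotsc,b_k,c_1,\dotsc,c_k\in\Q^m$, we regard the differences $b_i-c_j$ as labels on the edges of the complete bipartite graph with $k+k$ vertices. We say that a line is \emph{attained} if it is spanned by one of these differences.

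\begin{lemma}\label{lem_comb}
\textup{(a)} Let $m\geq5$ and $k<m$. If every attained line is in $\Delta_0$, then at least two lines of $\Delta_0$ are not attained.

\textup{(b)} Let $m=6$ and $k=5$. The set of attained lines is not $\Delta_0\cup\{\Q\mathbf 1\}$.
\end{lemma}

\begin{proof}
(a) Suppose that at most one line is missed. Then $k^2\geq14$, so $k\geq4$. Let $s_l$ be the number of edges whose label has non-zero $l$th coordinate. Each label has at most two non-zero coordinates, and at least $m-1$ labels have just one. So $\sum s_l\leq2k^2-m+1$. If every $s_l$ were at least $2k-2$, we would get $(k+1)(2k-1)\leq m(2k-1)\leq2k^2+1$, which is false. We may therefore assume that $0<s_1<2k-2$.

Any division of the $2k$ vertices into two parts of size at least $2$ cuts at least $2k-2$ edges. Hence the first coordinate takes the same value at all the vertices but one. By symmetry, let this one be $b_1$. Only the $k\leq m-1$ labels $b_1-c_j$ involve $e_1$, while $m$ lines of $\Delta_0$ do. So $k=m-1$, one of these $m$ lines is the missed line, and the $b_1-c_j$ span the others. After scaling, translating and renumbering coordinates,
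\[
b_1=e_1,\qquad\{-c_1,\dotsc,-c_k\}=\{f,e_3,\dotsc,e_m\},\qquad f\in\{0,e_2\}.
\]

For each $i$ the vector $b_i+f$ has at most two non-zero coordinates. As $m\geq5$, the $l$th coordinate of $b_i$ vanishes for some $l\geq3$. Then $b_i+e_l$ has $l$th coordinate $1$ and lies on a line of $\Delta_0$. This forces $b_i\in\{0,e_1,\dotsc,e_m\}$.

All the lines $\Q(e_l+e_{l'})$ with $2\leq l<l'$ are attained, so the $b_i$ include $m-2$ of the vectors $e_2,\dotsc,e_m$. Together with $b_1$, this accounts for all the $b_i$. If $e_l$ is the vector left out, then $\Q e_l$ is a second missed line, a contradiction.

(b) Suppose that it is. Call an edge \emph{full} if its label spans $\Q\mathbf 1$. There are $25$ edges and $|\Delta_0|=21$, so the number of full edges is between $1$ and $4$. Fix an edge $E$ whose label spans $\Q e_1$.

The alternating sum of the labels around a $4$-cycle is zero, and $1+2+2<6$. So a $4$-cycle through $E$ cannot contain exactly one full edge. If some full edge meets $E$, the four $4$-cycles through these two edges supply four more full edges, which is too many. If no full edge meets $E$, the $4$-cycle through $E$ and a full edge contains exactly one full edge, which is also impossible.
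\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
For $x=(-1)^n$ and $n=2,3,4$, reductions with $N=2$ are given by \cite[Theorems 1.11, 1.5, 1.6]{Mc}.

Suppose that a reduction exists in some other case. It remains valid when $q$ is replaced by a power. Substitute $X_m^2$ for $X_0$ and $X_mX_i$ for $X_i$ ($1\leq i\leq n$); non-constant monomials stay non-constant. Use \eqref{for_conj} to remove Gauss sums from denominators, and \eqref{for_cancel} to remove equal parameters. Then for every $Q$ the family $S$ is, outside a fixed finite union of walls, a linear combination of a fixed finite set of families $L$ and $HL$. Here each $L$ is a Gauss product and each $H$ is reduced, of order less than $m$.

Expand both sides in transforms of simple perverse sheaves. The coefficient in $-S$ of any of its constituents is a non-empty sum of exponentials $\alpha^\nu$, and so is non-zero for infinitely many $\nu$. By Lemma \ref{lem_gen}(a), every constituent of $S$ is a constituent of one of the families $L$ or $HL$. In particular it has rank less than $m$.

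If $x\neq\pm1$, then $S$ has a constituent of rank $m$, by Proposition \ref{prop_Katz} and Lemmas \ref{lem_ms} and \ref{lem_S}. This is a contradiction. The remaining cases are
\[
x=-1\text{ with $m=3$ or $m\geq5$},\qquad x=1\text{ with $m=4$ or $m\geq6$}.
\]
In all of them the family $V$ of Proposition \ref{prop_V} has rank $r\geq2$. Its constituent therefore occurs in some $HL$. Let $k<m$ be the order of $H$, and let $b_i,c_j$ be its exponent vectors.

\emph{Step 1. The differences $b_i-c_j$ span $\Q^m$.} If not, there is a non-zero $\omega\in\Z^m$ having the same inner product $d$ with every $b_i$ and $c_j$. The complex underlying $H$ is then supported on $\{t:t^\omega=y^d\}$, and so is each of its constituents $M$. Hence $\sg(\widehat M,X)$ is unchanged when $X$ is replaced by $X\lambda^\omega=(X_i\lambda^{\omega_i})_i$, for any character $\lambda$.

By (C) and Lemma \ref{lem_ms}, each $\widehat ML$ has just one constituent. So $V$ agrees generically with $\alpha^\nu\widehat ML$ for some $M$ and some $\alpha$ of integer weight. By Lemma \ref{lem_gen}(b), $|\sg(V,X\lambda^\omega)|=|\sg(V,X)|$ for all $X$ and $\lambda$.

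Now choose a line in $\Delta$ not orthogonal to $\omega$, and a generic $X$ on the corresponding wall of Proposition \ref{prop_V}(3). Then $|\sg(V,X)|=r-2$. For all but finitely many $\lambda$, the character $X\lambda^\omega$ lies on no exceptional wall of $S$, so $|\sg(V,X\lambda^\omega)|=r$. This is a contradiction.

\emph{Step 2. At most one line of $\Delta$ is not attained, and all are attained if $H$ is balanced.} By Step 1, Proposition \ref{prop_irr} applies. The families $-HL$ and $H^\circ L$ differ at most by $\alpha_k^\nu L$, which has rank $1$. Therefore $r=r_H$ and
\begin{equation}\label{for_VH}
V=\alpha^\nu H^\circ L\quad\text{generically,}
\end{equation}
for some $\alpha$ of integer weight. By Lemma \ref{lem_gen}(b), $|\sg(V,X)|=|\sg(H^\circ,X)|$ for every $X$, and this equals $r$ outside the exceptional walls of $H$. So each wall of Proposition \ref{prop_V}(3) is exceptional for $H$. Its direction is either attained or, if $H$ is not balanced, spanned by $\sum b_i-\sum c_i$.

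\emph{Step 3. If $m\geq5$, every attained line is in $\Delta$.} If not, some $B_i$ equals some $C_j$ on a wall whose direction is not in $\Delta$. Apply \eqref{for_cancel} on this wall as often as possible. It expresses $H$ through Gauss products and a reduced family of smaller order, which has the same $y$ and is balanced if $H$ is. By \eqref{for_rH}, every constituent of the restriction of $H^\circ L$ has rank at most $\max(1,r_H-1)<r$. But the restriction of $V$ has a constituent of rank $r$, by Proposition \ref{prop_V}(4). This contradicts \eqref{for_VH} and Lemma \ref{lem_gen}(b).

\emph{Step 4. Conclusion.} By Step 2, $|\Delta|\leq k^2+1\leq(m-1)^2+1$. This excludes $(m,x)=(3,-1)$, where $|\Delta|=6$, and $(m,x)=(4,1)$, where $|\Delta|=11$.

If $x=-1$ and $m\geq5$, Steps 2 and 3 contradict Lemma \ref{lem_comb}(a).

Let $x=1$ and $m\geq6$, so that $r=\lfloor m/2\rfloor$ and $|\Delta|=\frac12m(m+1)+1$. By Step 2 and \eqref{for_rH}, either $|\Delta|\leq(r+1)^2+1$, or $H$ is balanced with $k=r+2$ and $|\Delta|\leq(r+2)^2$. For $m\geq7$ both fail, because $(r+2)^2\leq\frac12m(m+1)$. For $m=6$ we have $r=3$ and $|\Delta|=22$, so $H$ is balanced and $k=5$. Steps 2 and 3 now contradict Lemma \ref{lem_comb}(b).
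\end{proof}

\section{Concluding Remarks}\label{sec_cr}
The obstacle at ${}_6F_5$ noted in \cite{Mc} is thus a property of the function itself. The count in Step 2 also shows how tight Whipple's two formulas are. For ${}_4F_3(-1)$ there are $10$ directions to be matched, and a ${}_3F_2(1)$ offers $3^2+1$. For ${}_5F_4(1)$ there are $16$, and a balanced ${}_4F_3(1)$ offers $4^2$. The hypothesis $k<m$ in Proposition \ref{prop_irr} is sharp as well, since the well-poised family has $k=m$ and splits at $x=\pm1$.

Theorem \ref{thm_2} concerns the well-poised function with all its parameters free, and it allows one hypergeometric function in each term. It does not exclude reductions on special subfamilies, such as that of \cite{LLT}, or formulas involving products of functions of lower order. We have also not shown that $\lfloor(n-1)/2\rfloor$ is the least possible number of summations in a formula like \eqref{for_main} when $n\geq7$.

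\end{document}
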